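\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\cx{{\mathcal X}}
\def\rr{{\mathbb R}}
\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\vz{\varphi}
\def\ez{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Localized Hardy Spaces $H^1$ without Admissibility
and a Pointwise Radial Maximal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zhou characterized the localized Hardy space $H^1_\rho$ on an RD-space
by radial maximal functions and by atoms when the radius function $\rho$ is
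admissible. Here $\rho$ is only assumed to be positive and measurable. We prove
that a pointwise bound of the grand maximal function by a radial one, valid for
positive measures, extends to every $f\in L^1$, with almost the same constant
and an additive error whose $L^1$ norm is at most $C\|f\|_{L^1}$. Consequently,
kernels of Poisson type characterize $H^1_\rho$ for every $\rho$, with constants
independent of $\rho$. For nonnegative kernels we determine exactly when the
pointwise bound holds. We also determine the convolution kernels on $\rn$, of
either sign, which characterize $H^1_\rho$ uniformly in $\rho$, and we give a
necessary and sufficient condition on $\rho$ for the atomic characterization.
\end{abstract}

\section{Introduction}

A basic fact about the Hardy space $H^1(\rn)$, due to Fefferman and Stein
\cite{fs}, is that the radial maximal function of one approximation of the
identity controls the grand maximal function in $L^1$. Goldberg \cite{g}
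obtained the corresponding result when only the scales below $1$ are used. For
Schr\"odinger operators the largest relevant scale depends on the point, as was
shown by Dziuba\'nski and Zienkiewicz \cite{dz}.

Yang and Zhou \cite{yz} put this on a general footing. On an RD-space $\cx$,
they call a positive function $\rho$ \emph{admissible} if, for some
$\theta\in(0,1)$ and $C>0$,
\begin{equation}\label{adm}
\rho(x)\le C[\rho(y)]^{\theta}[\rho(y)+d(x,y)]^{1-\theta},\qquad x,y\in\cx,
\end{equation}
and they define $H^1_\rho(\cx)$ by the grand maximal function $G_\rho f$, which
at $x$ uses the scales below $\rho(x)$. Their main results
\cite[Theorems 3.2 and 4.1]{yz} say that, for admissible $\rho$,
\begin{equation}\label{old}
\|G_\rho f\|_{1}\sim\|S^+_\rho f\|_{1}\sim\|f\|_{H^{1,q}_\rho(\cx)}.
\end{equation}
Here $S^+_\rho$ is the truncated radial maximal operator of an approximation of
the identity, and $H^{1,q}_\rho(\cx)$ is an atomic space.

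Later work has mostly enlarged the class of underlying spaces and the range of
exponents. We mention \cite{yz2} for $p<1$, He, Yang and Yuan \cite{hyy} for
constant $\rho$ without reverse doubling, and Bui, Duong and Ly \cite{bdl} for
heat semigroups and radius functions as in \eqref{adm}. Martini, Meda and
Vallarino \cite{mmv}, building on Uchiyama \cite{u}, treated nonnegative
kernels on locally doubling manifolds. See \cite{lz} for recent results on
local spaces associated with operators. Earlier, Miyachi \cite{m} had used the
distance to a boundary as the radius, with compactly supported kernels. As far
as we know, all results of this kind require $\rho$ to vary slowly. The usual
proofs estimate the grand maximal function at $x$ by averages of a power of the
radial one \emph{around} $x$. Such averages are of no use if $\rho$ is much
smaller at the neighbouring points.

In this paper we compare the two maximal functions at the same point. We prove
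inequalities of the form
\begin{equation}\label{new}
G_\rho f(x)\le C S^+_\rho f(x)+h(x),\qquad \|h\|_1\le C\|f\|_1,
\end{equation}
for $f\in L^1(\cx)$ and measurable $\rho$. The error is controlled by the $L^1$
norm of $f$, not by its Hardy norm. To our knowledge, \eqref{new} is new even
for the Poisson kernel on $\rn$ and $\rho\equiv\infty$.

Section \ref{s2} contains the definitions and some elementary estimates. In
Section \ref{s3} we replace \eqref{adm} by a Dini condition which is necessary
and sufficient for the atomic characterization. Under it, \eqref{old} holds for
all the kernels allowed in \cite{yz}; see Theorem \ref{t3.1} below. This part
uses localization by a partition of unity, as in \cite{g,dz,yz}.

The main results are in Section \ref{s4}. Theorem \ref{t4.1} passes from
positive measures to arbitrary integrable functions, for kernels of either
sign. Theorem \ref{t4.2} gives a necessary and sufficient condition for
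\eqref{new} when the kernel is nonnegative. In particular, for kernels of
Poisson type the first equivalence in \eqref{old} holds with \emph{no
hypothesis on $\rho$} beyond measurability; see Corollary \ref{c4.1}. The key
step is Proposition \ref{p4.1}: at every point and scale, $f$ acts on test
functions almost as a function of one sign, up to an integrable error. The
error measures the mass lost by cancellation as $f$ is smoothed. This loss is a
discrete analogue of the local time in Tanaka's formula and of Gundy's density
of the area integral at level zero \cite{gu}.

In Section \ref{s5} we find all convolution kernels on $\rn$ for which the
radial characterization holds uniformly in $\rho$, and we give applications and
examples. Two questions are left open. For sign-changing kernels which are not
convolutions, our condition for \eqref{new} is only shown to be sufficient.
Also, we determine the individual $\rho$ for which every approximation of the
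identity gives the first norm equivalence in \eqref{old} only among functions
of at most linear growth, in the sense of Theorem \ref{t3.1}(iii).

All functions are real-valued. We write $\|\cdot\|_p$ for the norm of
$L^p(\cx)$, $\la f,\vz\ra=\int f\vz\,d\mu$, and $f^\pm=\max\{\pm f,0\}$. The
notation $a\ls b$ means $a\le Cb$, and $a\sim b$ means $a\ls b\ls a$. Constants
may depend on the space, on the exponents and on the constants in the
hypotheses.

\section{Preliminaries}\label{s2}

Let $(\cx,d)$ be a metric space with a regular Borel measure $\mu$ which is
finite and positive on balls. Put $V_r(x)=\mu(B(x,r))$ and
$V(x,y)=V_{d(x,y)}(x)$. As in \cite{yz}, we assume that $\cx$ is an RD-space of
infinite measure: for some $0<\kappa\le n$,
\begin{equation}\label{rd}
\lambda^\kappa V_r(x)\ls V_{\lambda r}(x)\ls\lambda^nV_r(x),
\qquad x\in\cx,\ r>0,\ \lambda\ge1 .
\end{equation}
In particular, points have measure zero. We fix $\beta\in(0,1]$ and $\gamma>0$
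and set
$$\Phi(x,y;r)=\frac1{V_r(x)+V(x,y)}\Big[\frac r{r+d(x,y)}\Big]^\gamma,
\qquad \Phi_k(x,y)=\Phi(x,y;2^{-k}).$$
By doubling, $\Phi(x,y;r)\sim\Phi(y,x;r)$, and the integral of $\Phi$ in either
variable is comparable to $1$.

\begin{defn}
The norm $\|\vz\|_{x,r}$ is the least $C$ such that
$|\vz(y)|\le C\Phi(x,y;r)$ for all $y$, and
$$|\vz(y)-\vz(y')|\le C\Big[\frac{d(y,y')}{r+d(x,y)}\Big]^\beta\Phi(x,y;r)
\quad\text{if } d(y,y')\le\frac{r+d(x,y)}2.$$
A \emph{radius function} is any measurable $\rho:\cx\to(0,\infty]$. For an
integrable function or a finite measure $f$, put
$$G_\rho f(x)=\sup\{|\la f,\vz\ra|:\ \|\vz\|_{x,r}\le1
\text{ for some } 0<r<\rho(x)\}.$$
The space $H^1_\rho(\cx)$ consists of the $f\in L^1(\cx)$ with
$\|f\|_{H^1_\rho(\cx)}=\|G_\rho f\|_1<\infty$.
\end{defn}

For admissible $\rho$ this is the space of \cite{yz}. The definition there
starts from distributions, but these turn out to be integrable
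\cite[Lemma 3.1]{yz}. It also uses slightly fewer test functions. By truncation
and smoothing, this changes $G_\rho f$ by at most a bounded factor when
$f\in L^1(\cx)$.

When $x$ is fixed, we write $\|\vz\|_{(k)}=\|\vz\|_{x,2^{-k}}$ and
$$G^{(k)}f(x)=\sup\{|\la f,\vz\ra|:\ \|\vz\|_{(k)}\le1\}.$$
The norms $\|\cdot\|_{x,r}$ and $\|\cdot\|_{x',r'}$ are uniformly equivalent
when $r\sim r'$ and $d(x,x')\ls r$. Hence
$G_\rho f(x)\sim\sup_{2^{-k}<\rho(x)}G^{(k)}f(x)$, and $G_\rho f$ is comparable
to a measurable function. Its integrals may be read as upper integrals. Also
$G_\rho f\ls Mf$, where $M$ is the Hardy--Littlewood maximal operator. Thus
$G_\rho f$ is finite almost everywhere for $f\in L^1(\cx)$.

\begin{defn}
A \emph{regular family} is a sequence $\{S_k\}_{k\in\zz}$ of measurable kernels
with $\|S_k(x,\cdot)\|_{x,2^{-k}}\le C_0$ for all $x$ and $k$. We set
$$S_kf(x)=\la f,S_k(x,\cdot)\ra,\qquad
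S^+_\rho f(x)=\sup_{2^{-k}<\rho(x)}|S_kf(x)|.$$
By an \emph{AOTI} we mean an approximation of the identity of order
$(\ez_1,\ez_2,\ez_3)$ in the sense of \cite[Definition 2.3]{yz}, with
$\ez_1\ge\beta$ and $\ez_2\ge\gamma$.
\end{defn}

Clearly $S^+_\rho f\le C_0G_\rho f$. An AOTI is a regular family. It also
satisfies first difference estimates in $x$ and mixed difference estimates, and
has integral $1$ in each variable. There is an AOTI with $S_k(x,y)=0$ for
$d(x,y)>C2^{-k}$; see \cite[Remark 2.2]{yz}.

\begin{defn}
Let $q\in(1,\infty]$. Suppose that $a$ vanishes outside $B=B(y,r)$ and that
$\|a\|_q\le\mu(B)^{1/q-1}$. Then $a$ is a \emph{$(1,q)$-atom} if
$\int a\,d\mu=0$. It is a \emph{$(1,q)_\rho$-atom} if $r<\rho(y)$ and, in case
$r<\rho(y)/4$, also $\int a\,d\mu=0$. The space $H^{1,q}_\rho(\cx)$ consists of
the sums $\sum\lambda_ia_i$ in $L^1(\cx)$, where the $a_i$ are
$(1,q)_\rho$-atoms and $\sum|\lambda_i|<\infty$. Its norm is the infimum of
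$\sum|\lambda_i|$.
\end{defn}

The next result is due to Grafakos, Liu and Yang; see \cite{gly} and
\cite[Theorem 2.1]{yz}. We use it only in Section \ref{s3}.

\begin{thm}\label{t2.1}
Let $\{S_k\}$ be an AOTI. If $f$ and $S^+_\infty f$ are integrable, then
$f=\sum\lambda_ia_i$ with $(1,\infty)$-atoms $a_i$ and
$\sum|\lambda_i|\ls\|S^+_\infty f\|_1$.
\end{thm}

From now on $\eta(t)=\min\{1,(2-t)^+\}$.

\begin{lem}\label{l2.1}
The kernel
$$\Psi_k(x,y)=\sum_{i\ge0}2^{-i\gamma}\,
\frac{\eta(2^{k-i}d(x,y))}{V_{2^{i-k}}(x)}$$
satisfies $\Psi_k\sim\Phi_k$ and $\|\Psi_k(x,\cdot)\|_{(k)}\ls1$.
\end{lem}

\begin{proof}
Let $D=2^{-k}+d(x,y)$ and $d(y,y')\le D/2$. Only the terms with $2^{i-k}\gs D$
can be nonzero at $y$ or $y'$. For these terms the two values of $\eta$ differ
by at most $Cd(y,y')/D$. Summing in $i$ gives both upper bounds. The first term
with $2^{i-k}\ge D$ gives the lower bound.
\end{proof}

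The grand maximal function of a point mass is comparable to
$$K_\rho(x,y)=\frac1{V(x,y)}\min\Big\{1,\frac{\rho(x)}{d(x,y)}\Big\}^\gamma,
\qquad x\ne y.$$
We put $K_\rho(x,x)=0$. For fixed $x$, let
\begin{equation}\label{kj}
k_0=\inf\{k\in\zz:2^{-k}<\rho(x)\},\qquad
j(y)=\max\{k_0,-\log_2d(x,y)\}.
\end{equation}
Thus $j(x)=+\infty$, and $k_0=-\infty$ if $\rho(x)=\infty$. Let
$\tau=\min\{\gamma,\kappa\}$.

\begin{lem}\label{l2.2}
The following estimates hold uniformly in $\rho$.

{\rm(i)} If $k\ge k_0$ and $y\ne x$, then
$\Phi_k(x,y)\ls2^{-\tau|k-j(y)|}K_\rho(x,y)$. If also $|k-j(y)|\le2$, then
$\Phi_k(x,y)\sim K_\rho(x,y)$.

{\rm(ii)} If $f$ vanishes outside $B(y,r)$ and $d(x,y)\ge2r$, then
$G_\rho f(x)\ls K_\rho(x,y)\|f\|_1$. If $f\ge0$, the two sides are comparable.
\end{lem}

\begin{proof}
If $d(x,y)\ge2^{-k_0}$, then $j(y)=k_0$ and
$\Phi_k\sim2^{-\gamma(k-k_0)}K_\rho$. Otherwise $d(x,y)=2^{-j(y)}$ and
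$K_\rho=1/V(x,y)$. In this case $\Phi_k\sim2^{-\gamma(k-j(y))}K_\rho$ for
$k\ge j(y)$, and $\Phi_k\sim1/V_{2^{-k}}(x)$ for $k<j(y)$. Now \eqref{rd} gives
(i). For (ii), note that $\Phi_k(x,z)\sim\Phi_k(x,y)$ for $z\in B(y,r)$. Use
(i), and test against $\Psi_k(x,\cdot)$ for the lower bound.
\end{proof}

\section{Atomic decomposition characterizations of $H^1_\rho(\cx)$}\label{s3}

In this section $\rho$ is a radius function with finite values.

\begin{thm}\label{t3.1}
Let $q\in(1,\infty]$.

{\rm(i)} $H^1_\rho(\cx)=H^{1,q}_\rho(\cx)$ if and only if
\begin{equation}\label{B}
\sup_{y\in\cx}\int_{d(x,y)\ge\rho(y)}
\min\Big\{1,\frac{\rho(x)}{d(x,y)}\Big\}^\gamma\frac{d\mu(x)}{V(x,y)}<\infty.
\end{equation}

{\rm(ii)} If \eqref{B} holds, then \eqref{old} holds for every AOTI and all
$f\in L^1(\cx)$.

{\rm(iii)} Suppose that $\rho(x)\le C_1[\rho(y)+d(x,y)]$ for all $x,y$. If
every AOTI satisfies $\|G_\rho f\|_1\ls\|S^+_\rho f\|_1$ on $L^1(\cx)$, then
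\eqref{B} holds.
\end{thm}

\begin{rem}
If $\rho$ is admissible, the integrand in \eqref{B} is at most
$C[\rho(y)/d(x,y)]^{\theta\gamma}/V(x,y)$, so \eqref{B} holds for every
$\gamma$. The converse fails; see Section \ref{s5.3}. The hypothesis of (iii)
is the endpoint $\theta=0$ of \eqref{adm}.
\end{rem}

We use the $1$-Lipschitz function
$$\sigma(y)=\inf_{z\in\cx}[\rho(z)+d(y,z)]\le\rho(y).$$

\begin{lem}\label{l3.1}
Assume \eqref{B}. Then $\sigma>0$ almost everywhere. For every $\theta>0$, the
kernel $N_\theta(x,y)=K_\rho(x,y)\min\{1,d(x,y)/\sigma(x)\}^\theta$ satisfies
$\sup_y\int N_\theta(x,y)\,d\mu(x)<\infty$.
\end{lem}

\begin{proof}
Let $s>\sigma(y)$ and choose $z$ with $\rho(z)+d(y,z)<s$. If $d(x,y)\ge2s$,
then $d(x,z)\ge\rho(z)$ and $K_\rho(x,y)\sim K_\rho(x,z)$. So the integral of
$K_\rho(\cdot,y)$ over this region is bounded, by \eqref{B}. Take
$s=2\sigma(y)$ and add one annulus, or let $s\to0$ if $\sigma(y)=0$. This gives
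$$\int_{d(x,y)>\sigma(y)/2}K_\rho(x,y)\,d\mu(x)\ls1.$$
On the remaining ball $\sigma(x)\ge\sigma(y)/2$, so
$N_\theta\ls[d(x,y)/\sigma(y)]^\theta/V(x,y)$. This proves the second claim.

Almost every $y$ is a density point of $\{\rho>1/i\}$ for some positive integer
$i$. For such $y$ we have $\int_{B(y,r)}K_\rho(x,y)\,d\mu(x)\gs1$ for all small
$r$. Thus $K_\rho(\cdot,y)$ is not integrable, and the displayed estimate
forces $\sigma(y)>0$.
\end{proof}

\begin{lem}\label{l3.2}
The following functions have bounded norm in $H^{1,\infty}_\rho(\cx)$:

{\rm(i)} any $a$ with $|a|\le\chi_F/\mu(B)$, where $B$ is a ball of radius $r$
and $F=\{x\in B:\rho(x)\le2r\}$;

{\rm(ii)} any $(1,\infty)$-atom;

{\rm(iii)} if \eqref{B} holds, any $\chi_{B'}/\mu(B')$ with
$B'=B(y,\sigma(y)/20)$ and $\sigma(y)>0$.
\end{lem}

\begin{proof}
(i) The $5r$-covering lemma gives points $z_i\in F$ such that the balls
$B(z_i,\rho(z_i)/10)$ are disjoint and the balls $D_i=B(z_i,\rho(z_i)/2)$ cover
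$F$. Split $a$ into disjoint pieces carried by the $D_i$. Atoms on $D_i$ need
no cancellation, so the norm of $a$ is at most $\sum\mu(D_i)/\mu(B)\ls1$.

(ii) Let the atom be associated with a ball $B$ of radius $r$. If $\rho\le2r$
on $B$, use (i). Otherwise $\rho(z)>2r$ for some $z\in B$, and the atom is a
bounded multiple of a $(1,\infty)_\rho$-atom on $B(z,2r)$.

(iii) Choose $z$ with $\rho(z)+d(y,z)<2\sigma(y)$. Put $r=3\sigma(y)$ and
$B=B(z,r)\supset B'$. Let $F$ be as in (i), and let $F'=F\cup B(z,\rho(z))$. By
\eqref{B},
$$\int_{B\setminus F'}\frac{d\mu(x)}{V(x,z)}\ls1.$$
By \eqref{rd}, there is $b>1$ with $V_{bt}(z)\ge2V_t(z)$ for all $t$. Consider
the annuli $B(z,b^{-i}r)\setminus B(z,b^{-i-1}r)$, $i\ge0$. Each annulus of
which $F'$ occupies at most half contributes at least a fixed positive amount
to the integral. Hence $F'$ occupies half of an annulus with $i\ls1$, and
$\mu(F')\gs\mu(B)$.

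By doubling, one of the sets $F$ and $B(z,\rho(z)/2)$ has measure $\gs\mu(B)$.
Call it $F_0$. Then $\chi_{F_0}/\mu(F_0)$ has bounded norm, by (i) or by
definition. Its difference from $\chi_{B'}/\mu(B')$ is a bounded multiple of a
$(1,\infty)$-atom, so (ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
We begin with necessity. Let $a_y$ be the indicator of $B(y,\rho(y)/2)$ divided
by its measure. It is a $(1,q)_\rho$-atom. By Lemma \ref{l2.2}(ii), the
integral in \eqref{B} is at most $C\|G_\rho a_y\|_1$. If \eqref{B} fails,
choose $y_i$ with $\|G_\rho a_{y_i}\|_1\ge4^i$. Then
$f=\sum_{i\ge1}2^{-i}a_{y_i}$ belongs to $H^{1,q}_\rho(\cx)$. Positivity and
Lemma \ref{l2.1} give $G_\rho f\gs2^{-i}G_\rho a_{y_i}$, so
$f\notin H^1_\rho(\cx)$.

For (iii), shift the index of an AOTI with bounded support so that $S_k(x,y)=0$
for $d(x,y)\ge2^{-k}/(2C_1)$. Then $S^+_\rho a_y$ vanishes outside
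$B(y,2\rho(y))$. Hence $\|S^+_\rho a_y\|_1\ls1$, and \eqref{B} follows.

Now assume \eqref{B}. Let $a$ be a $(1,q)_\rho$-atom on $B(y,r)$. The integral
of $G_\rho a$ over $B(y,8r)$ is bounded, by the $L^q$ bound for $M$. Outside
this ball, cancellation gives $G_\rho a(x)\ls[r/d(x,y)]^\beta/V(x,y)$ if
$r<\rho(y)/4$. If $r\ge\rho(y)/4$, we use Lemma \ref{l2.2}(ii) and \eqref{B}.
Therefore
$$\|S^+_\rho f\|_1\ls\|G_\rho f\|_1\ls\|f\|_{H^{1,q}_\rho(\cx)}
\le\|f\|_{H^{1,\infty}_\rho(\cx)}.$$
Since $|f|\le S^+_\rho f$ at Lebesgue points, it remains to prove
\begin{equation}\label{goal}
\|f\|_{H^{1,\infty}_\rho(\cx)}\ls\|S^+_\rho f\|_1+\|f\|_1.
\end{equation}

Take a maximal disjoint family of balls $B(x_i,\sigma(x_i)/100)$ with
$\sigma(x_i)>0$. Put $r_i=\sigma(x_i)/20$ and $B_i=B(x_i,r_i)$. Since $\sigma$
is $1$-Lipschitz, the $B_i$ cover $\{\sigma>0\}$, and
$16r_i\le\sigma\le24r_i$ on $4B_i$. By doubling, the balls $4B_i$ have bounded
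overlap. Normalizing the functions $\eta(d(\cdot,x_i)/r_i)$ gives a partition
of unity $\{\psi_i\}$ on $\{\sigma>0\}$. Each $\psi_i$ vanishes outside $2B_i$
and has Lipschitz constant $\ls1/r_i$. Set
$$c_i=\la f,\psi_i\ra,\qquad f_i=\psi_if-c_i\chi_{B_i}/\mu(B_i).$$

As $\int f_i\,d\mu=0$, the integral of $S^+_\infty f_i$ outside $4B_i$ is
$\ls\|\psi_if\|_1$. Let $x\in4B_i$. The second term of $f_i$ contributes at
most $C\|\psi_if\|_1/\mu(B_i)$ to $|S_kf_i(x)|$, and so does the first if
$2^{-k}\ge r_i$. If $2^{-k}<r_i$, then $2^{-k}<\rho(x)$ and
\begin{align*}
|S_k(\psi_if)(x)|
&\le|S_kf(x)|+\int|S_k(x,y)||\psi_i(y)-\psi_i(x)||f(y)|\,d\mu(y)\\
&\ls S^+_\rho f(x)+\int N_1(x,y)|f(y)|\,d\mu(y).
\end{align*}
Bounded overlap and Lemma \ref{l3.1} give
$\sum_i\|S^+_\infty f_i\|_1\ls\|S^+_\rho f\|_1+\|f\|_1$. Finally,
$f=\sum f_i+\sum c_i\chi_{B_i}/\mu(B_i)$ in $L^1(\cx)$, and
$\sum|c_i|\le\|f\|_1$. Theorem \ref{t2.1} and Lemma \ref{l3.2} now give
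\eqref{goal}.
\end{proof}

The variant in \cite[Theorem 4.2]{yz} extends in the same way. That theorem is
recovered below by taking $\beta$ and $\gamma$ small.

\begin{cor}
Assume \eqref{B}. Let $\{\widetilde T_t\}_{t>0}$ be an AOTI with the continuous
parameter $t$ in place of $2^{-k}$. Suppose that, for some $\delta>0$,
\begin{align*}
|T_t(x,y)-\widetilde T_t(x,y)|&\ls[t/\rho(x)]^\delta\,\Phi(x,y;t)
&&\text{for }t<\rho(x),\\
|T_t(x,y)|&\ls[\rho(x)/t]^\gamma\,\Phi(x,y;t)&&\text{for }t\ge\rho(x).
\end{align*}
Then, for $f\in L^1(\cx)$,
$$\|f\|_{H^1_\rho(\cx)}\sim\Big\|\sup_{t>0}|T_tf|\Big\|_1
\sim\Big\|\sup_{t<\rho(\cdot)}|T_tf|\Big\|_1.$$
\end{cor}

\begin{proof}
By \eqref{rd} and $\sigma\le\rho$, both right-hand sides in the hypothesis are
$\ls N_\theta(x,y)$, where $\theta=\min\{\delta,\kappa\}$. By Lemma \ref{l3.1},
both maximal functions differ from $\sup_{t<\rho(\cdot)}|\widetilde T_tf|$ by a
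function of $L^1$ norm $\ls\|f\|_1$. Both dominate $|f|$ almost everywhere.
Apply Theorem \ref{t3.1}(ii) to $S_k=\widetilde T_{2^{-k}}$, and note that
$\sup_{t<\rho(\cdot)}|\widetilde T_tf|\ls G_\rho f$.
\end{proof}

\section{Radial maximal function characterizations of $H^1_\rho(\cx)$}\label{s4}

Now $\rho$ is an arbitrary radius function. Let $\mathcal P_x$ be the set of
finite linear combinations, with nonnegative coefficients, of point masses in
$\cx\setminus\{x\}$.

\begin{thm}\label{t4.1}
Let $\{S_k\}$ be a regular family, $A>0$, and $E:\cx\times\cx\to[0,\infty)$ a
measurable kernel, possibly zero. Suppose that
\begin{equation}\label{P}
G_\rho\nu(x)\le A\,S^+_\rho\nu(x)+\int E(x,y)\,d\nu(y),
\qquad x\in\cx,\ \nu\in\mathcal P_x.
\end{equation}
Then for every $\ez>0$ and $f\in L^1(\cx)$ there is $h\ge0$ with
$\|h\|_1\le C\|f\|_1$ such that, almost everywhere,
\begin{equation}\label{main}
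G_\rho f(x)\le(1+\ez)\Big[A\,S^+_\rho f(x)+\int E(x,y)|f(y)|\,d\mu(y)\Big]+h(x).
\end{equation}
The constant $C$ depends only on $\ez$, $AC_0$, $\beta$, $\gamma$ and the
constants in \eqref{rd}. The function $h$ does not depend on $\rho$ or $E$.
\end{thm}

For nonnegative kernels it is enough to test one point mass at a time. Put
$S_\rho(x,y)=\sup_{2^{-k}<\rho(x)}S_k(x,y)$.

\begin{thm}\label{t4.2}
For a nonnegative regular family, the following are equivalent.

{\rm(a)} There is $C$ such that every $f\in L^1(\cx)$ satisfies \eqref{new}
almost everywhere, for some $h$.

{\rm(b)} There is $C$ such that, for all $f\in L^1(\cx)$ and all measurable
$\Omega\subset\cx$,
$$\int_\Omega G_\rho f\,d\mu\le C\int_\Omega S^+_\rho f\,d\mu+C\|f\|_1.$$

{\rm(c)} There is $c>0$ such that
$$\sup_{y\in\cx}\int_{\{x:\,S_\rho(x,y)<cK_\rho(x,y)\}}
K_\rho(x,y)\,d\mu(x)<\infty.$$
The constants in these statements control one another independently of $\rho$.
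\end{thm}

\begin{cor}\label{c4.1}
Let $\{S_k\}$ be a nonnegative regular family. In each of the following cases,
\eqref{new} holds and $\|f\|_{H^1_\rho(\cx)}\sim\|S^+_\rho f\|_1$ for all
$f\in L^1(\cx)$.

{\rm(i)} The family is of Poisson type, that is, $S_k\gs\Phi_k$, and $\rho$ is
arbitrary. The constants do not depend on $\rho$.

{\rm(ii)} For some $\delta>0$, we have $S_k(x,y)\gs1/V_{2^{-k}}(x)$ whenever
$d(x,y)<2\delta2^{-k}$, and
\begin{equation}\label{A}
\sup_{y\in\cx}\int_{d(x,y)\ge\delta\rho(x)}K_\rho(x,y)\,d\mu(x)<\infty.
\end{equation}
\end{cor}

\begin{rem}
(i) Families of Poisson type always exist, by Lemma \ref{l2.1}. In this section
the kernels need no normalization and no regularity in $x$.

(ii) The kernels in \cite{yz} decay faster than the test functions. For such
kernels some condition on $\rho$ is unavoidable, by Theorem \ref{t3.1}(iii).
Moreover, if $S_k(x,y)=0$ for $d(x,y)\ge\delta2^{-k}$, then \eqref{A} is
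necessary for \eqref{new}, by Theorem \ref{t4.2}.

(iii) The region of integration is determined by $\rho(x)$ in \eqref{A}, and by
$\rho(y)$ in \eqref{B}. Condition \eqref{A} allows arbitrarily rough functions;
see Section \ref{s5.3}.
\end{rem}

The proofs rest on the following approximation by functions of one sign.

\begin{prop}\label{p4.1}
For every $\ez>0$ and $f\in L^1(\cx)$ there is $h\ge0$ with
$\|h\|_1\le C_\ez\|f\|_1$ and the following property. For each $x\in\cx$ and
$k\in\zz$ there are $s\in\{-1,1\}$ and a nonnegative $g\in L^1(\cx)$ such that
$$G^{(k)}(f-sg)(x)\le\ez\,G^{(k)}f(x)+h(x).$$
\end{prop}

To prove it we use the operators $P_l$ with kernels
$$P_l(z,y)=\Phi_l(z,y)\Big/\int\Phi_l(z',y)\,d\mu(z').$$
They preserve positivity and integrals. Their adjoints are
$P_l^*\vz(y)=\int P_l(z,y)\vz(z)\,d\mu(z)$. Put
$\alpha=\min\{\beta,\gamma\}/2$.

\begin{lem}\label{l4.1}
Fix $x$, and let $l\ge k$. Then
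$$|P_l^*\vz(y)-\vz(y)|\ls2^{-(l-k)\alpha}\|\vz\|_{(k)}\Phi_k(x,y),\qquad
P_l^*[\Phi_k(x,\cdot)](y)\gs\Phi_k(x,y).$$
\end{lem}

\begin{proof}
Let $\|\vz\|_{(k)}\le1$ and $D=2^{-k}+d(x,y)$. We estimate
$\int P_l(z,y)|\vz(z)-\vz(y)|\,d\mu(z)$. Since $\alpha\le\beta$ and
$\alpha<\gamma$, the region $d(z,y)\le D/2$ contributes at most
$$\Phi_k(x,y)\int P_l(z,y)[d(z,y)/D]^\alpha\,d\mu(z)
\ls(2^{-l}/D)^\alpha\Phi_k(x,y).$$
On the region $d(z,y)>D/2$, the integral of $P_l(\cdot,y)$ is
$\ls(2^{-l}/D)^\gamma$. This handles the term $|\vz(y)|$. On the same region
$$P_l(z,y)\ls\frac{(2^{-l}/D)^\gamma}{V_D(y)}\sim2^{-(l-k)\gamma}\Phi_k(x,y).$$
This handles the term $|\vz(z)|$, because $\|\vz\|_1\ls1$. For the second
estimate, integrate only over $B(y,2^{-l})$, where
$\Phi_k(x,z)\sim\Phi_k(x,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4.1}]
Let $m$ be a large integer, to be chosen in terms of $\ez$. Fix $N\in\zz$, and
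define
$$u_N=f,\qquad u_l=P_lu_{l+1},\qquad e_l=P_l|u_{l+1}|-|u_l|\qquad(l<N).$$
Then $e_l\ge0$ and $\|e_l\|_1=\|u_{l+1}\|_1-\|u_l\|_1$. Therefore
\begin{equation}\label{loss}
\sum_{l<N}\|e_l\|_1\le\|f\|_1.
\end{equation}
For $k\le N-m$, let $Q_k=P_kP_{k+1}\cdots P_{k+m-1}$, and put
\begin{align*}
H_k(x)&=\sum_{i=k+m}^{N-1}2^{-(i-k)\alpha}\la e_i,\Psi_k(x,\cdot)\ra,\\
H_k'(x)&=Q_k|u_{k+m}|(x)-|u_k(x)|.
\end{align*}
Both functions are nonnegative. We have $\int\Psi_k(x,y)\,d\mu(x)\ls1$ and
$\|H_k'\|_1=\sum_{l=k}^{k+m-1}\|e_l\|_1$. Hence \eqref{loss} gives
\begin{equation}\label{sum}
\sum_{k\le N-m}(\|H_k\|_1+\|H_k'\|_1)\ls m\|f\|_1.
\end{equation}

Fix $x$ and $k\le N-m$. Write $p=k+m$, $\Psi=\Psi_k(x,\cdot)$ and
$a_l=\la|u_l|,\Psi\ra$. These numbers are finite. We first compare $f$ with
$u_p$. For $p\le l<N$, Lemmas \ref{l2.1} and \ref{l4.1} give
$$a_l+\la e_l,\Psi\ra=\la|u_{l+1}|,P_l^*\Psi\ra
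\ge(1-C2^{-(l-k)\alpha})a_{l+1}.$$
If $m$ is large, these factors are positive and their product over $l\ge p$ is
at least $1/2$. Thus
$$a_{l+1}\le2a_p+2\sum_{i=p}^l\la e_i,\Psi\ra.$$
Since $\la f-u_p,\vz\ra=\sum_{l=p}^{N-1}\la u_{l+1},\vz-P_l^*\vz\ra$, Lemma
\ref{l4.1} now yields
\begin{equation}\label{step1}
G^{(k)}(f-u_p)(x)\le C\sum_{l=p}^{N-1}2^{-(l-k)\alpha}a_{l+1}
\le C2^{-m\alpha}a_p+CH_k(x),
\end{equation}
with $C$ independent of $m$.

Next we show that $u_p$ has essentially one sign. By the second estimate of
Lemma \ref{l4.1}, the kernel of $Q_k$ is at least $c^m\Psi_k$ for some $c>0$.
As $u_k=Q_ku_p$,
$$H_k'(x)=2\min\{Q_ku_p^+(x),Q_ku_p^-(x)\}
\ge2c^m\min\{\la u_p^+,\Psi\ra,\la u_p^-,\Psi\ra\}.$$
Choose $s$ so that the last minimum equals $\la(su_p)^-,\Psi\ra$, and let
$g=(su_p)^+$. Then
\begin{equation}\label{step2}
G^{(k)}(u_p-sg)(x)\le C_mH_k'(x),\qquad a_p\le|\la u_p,\Psi\ra|+C_mH_k'(x).
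\end{equation}
By \eqref{step1} and \eqref{step2},
$$a_p\le CG^{(k)}f(x)+C2^{-m\alpha}a_p+C_m[H_k(x)+H'_k(x)].$$
For large $m$ the second term on the right can be absorbed. Inserting the
result in \eqref{step1} and using \eqref{step2} again, we obtain
$$G^{(k)}(f-sg)(x)\le C2^{-m\alpha}G^{(k)}f(x)+h_N(x),\qquad
h_N=C_m\sum_{i\le N-m}(H_i+H_i').$$

Fix $m$ with $C2^{-m\alpha}\le\ez/2$, and put $h=\liminf_{N\to\infty}h_N$.
Fatou's lemma and \eqref{sum} give $\|h\|_1\le C_\ez\|f\|_1$. For every $x$ and
$k$, the infimum of $G^{(k)}(f-sg)(x)$ over $s$ and $g$ is at most
$(\ez/2)G^{(k)}f(x)+h(x)$. This proves the claim when $G^{(k)}f(x)>0$.
Otherwise take $g=0$.
\end{proof}

Proposition \ref{p4.1} concerns one scale, whereas \eqref{P} involves all the
scales below $\rho(x)$. We connect them by a cutoff which varies slowly with
the scale. Recall $k_0$ and $j$ from \eqref{kj}.

\begin{lem}\label{l4.2}
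Fix $x$ with $\lambda=G_\rho f(x)<\infty$, and integers $l\ge k_0$ and $J\ge1$.
Let $W(t)=(1-|t-l|/J)^+$ and $w=W\circ j$, with $w(x)=0$. Then, for every
$k\ge k_0$,
$$\|w\vz\|_{(l)}\le C_J\|\vz\|_{(k)},\qquad
|\la f,w\vz\ra-W(k)\la f,\vz\ra|\le\frac{C\lambda}{J}\|\vz\|_{(k)},$$
where $C$ does not depend on $J$.
\end{lem}

\begin{proof}
Let $\|\vz\|_{(k)}\le1$, and let $i\ge k_0$ be an integer. Suppose that
$F:\rr\to\rr$ is $L$-Lipschitz and vanishes outside $(i-1,i+1)$. We claim that
\begin{equation}\label{mult}
\|(F\circ j)\vz\|_{(i)}\ls L2^{-\tau|k-i|}.
\end{equation}
The size estimate follows from $|F|\le L$ and Lemma \ref{l2.2}(i). For the
difference estimate, put $D=2^{-i}+d(x,y)$. If $D/100\le d(y,y')\le D/2$, the
size estimate suffices. Let $d(y,y')<D/100$, and suppose that $F\circ j$ is
nonzero at $y$ or $y'$. Then $d(x,y)\sim D$, $d(y,y')\le d(x,y)/2$ and
$|j(y)-i|\le2$. Moreover $|j(y)-j(y')|\ls d(y,y')/D$. The two estimates for
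$\vz$ and Lemma \ref{l2.2}(i) then give \eqref{mult}.

Let $\zeta_i(t)=(1-|t-i|)^+$, so that $\sum_{i\ge k_0}\zeta_i\circ j=1$ on
$\cx\setminus\{x\}$. Apply \eqref{mult} to $F=W\zeta_i$. Only the indices with
$|i-l|\le J$ occur, and for these $\|\cdot\|_{(l)}\le C_J\|\cdot\|_{(i)}$. This
gives the first estimate. Next apply \eqref{mult} to $F=(W-W(k))\zeta_i$, for
which $L\ls(1+|i-k|)/J$. Since $G^{(i)}f(x)\le\lambda$ for $i\ge k_0$,
dominated convergence gives
$$|\la f,(w-W(k))\vz\ra|\ls\frac\lambda J\sum_i(1+|i-k|)2^{-\tau|i-k|}
\ls\frac\lambda J.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
We shall choose a large integer $J$, and then a small $\ez'>0$. Let $h_0$ be
given by Proposition \ref{p4.1} for $f$ and $\ez'$. Fix $x$ with
$0<\lambda=G_\rho f(x)<\infty$. Choose $r<\rho(x)$ and $\vz$ with
$\|\vz\|_{x,r}\le1$ and $\la f,\vz\ra\ge(1-\ez')\lambda$. Let
$2^{-l}\le r<2^{1-l}$. Then $l\ge k_0$ and $\|\vz\|_{(l)}\ls1$.

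Take $s$ and $g$ from Proposition \ref{p4.1} at $(x,l)$, and take $W$ and $w$
from Lemma \ref{l4.2}. Together these results show that, for all $k\ge k_0$ and
all test functions $\psi$,
\begin{equation}\label{transfer}
|s\la g,w\psi\ra-W(k)\la f,\psi\ra|\le\Delta\|\psi\|_{(k)},\qquad
\Delta=\frac{C\lambda}J+C_J[\ez'\lambda+h_0(x)].
\end{equation}

We claim that there are numbers $(c_k)_{k\ge k_0}$ with $\sum|c_k|\le A$ and
\begin{equation}\label{dual}
s\vz(y)\le\sum_{k\ge k_0}c_kS_k(x,y)+E(x,y)\qquad\text{for all }y\ne x.
\end{equation}
By Lemma \ref{l2.2}(i), $S_k(x,y)\to0$ as $|k|\to\infty$. So, for each $y$, the
sum in \eqref{dual} is a weak-$*$ continuous function of $(c_k)\in\ell^1$. By
weak-$*$ compactness it suffices to satisfy \eqref{dual} on a finite set $Y$.
The vectors
$$\Big(\sum_kc_kS_k(x,y)+E(x,y)-s\vz(y)\Big)_{y\in Y},\qquad\sum|c_k|\le A,$$
form a compact convex subset of $\rr^Y$. If this set missed the nonnegative
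orthant, separation would give $\nu\in\mathcal P_x$, carried by $Y$, with
$$A\,S^+_\rho\nu(x)+\int E(x,y)\,d\nu(y)<\int s\vz\,d\nu\le G_\rho\nu(x).$$
This contradicts \eqref{P}, and the claim follows.

Set
$$\xi=\Big[w\Big(s\vz-\sum_kc_kS_k(x,\cdot)\Big)\Big]^+.$$
Then $0\le\xi\le E(x,\cdot)$ by \eqref{dual}. Taking the positive part does not
increase a test norm. Hence Lemma \ref{l4.2} gives
$\|\xi\|_{(l)}\le CC_J(1+AC_0)$, and by the choice of $g$,
$$\la g,\xi\ra\le\int E(x,y)|f(y)|\,d\mu(y)+C(1+AC_0)\Delta.$$
Because $g\ge0$, we also have
$$s\la g,w\vz\ra\le\sum_kc_k\la g,wS_k(x,\cdot)\ra+\la g,\xi\ra.$$
Apply \eqref{transfer} to the left side with $k=l$, and to each term of the
sum. Since $W(l)=1$ and $0\le W\le1$, we get
$$(1-\ez')\lambda\le A\,S^+_\rho f(x)+\int E(x,y)|f(y)|\,d\mu(y)+C_*\Delta,$$
where $C_*=C(1+AC_0)$ does not depend on $J$ or $\ez'$. Choose $J$ and then
$\ez'$ so that
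$$\ez'+C_*(C/J+C_J\ez')\le\ez/(1+\ez).$$
Absorbing the multiples of $\lambda$ gives \eqref{main} with
$h=(1+\ez)C_*C_Jh_0$. Since $G_\rho f<\infty$ almost everywhere, the proof is
complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.2}]
Integration shows that (a) implies (b).

Assume (b), and let $f=\chi_{B(y,r)}/V_r(y)$. For $d(x,y)\ge2r$, Lemma
\ref{l2.2}(ii) and the regularity of $S_k$ give
$$G_\rho f(x)\ge c_1K_\rho(x,y),\qquad
S^+_\rho f(x)\le S_\rho(x,y)+\frac{C_0}{V(x,y)}\Big[\frac r{d(x,y)}\Big]^\beta.$$
The last term has bounded integral over this region. Take $c=c_1/(2C)$, with
$C$ from (b), and
$$\Omega=\{x:\ 2r\le d(x,y)\le R,\ S_\rho(x,y)<cK_\rho(x,y)\}.$$
The integral $\int_\Omega K_\rho(x,y)\,d\mu(x)$ is finite, so (b) and
absorption bound it independently of $y$, $r$ and $R$. Letting $r\to0$ and
$R\to\infty$ gives (c).

Assume (c), and put $E_0=K_\rho\chi_{\{S_\rho<cK_\rho\}}$. Fix $x$ and $y\ne x$
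with $S_\rho(x,y)\ge cK_\rho(x,y)$. Then $S_i(x,y)\ge cK_\rho(x,y)/2$ for some
$i\ge k_0$. Since $S_i\le C_0\Phi_i$, Lemma \ref{l2.2}(i) forces
$|i-j(y)|\ls1$. The same lemma then gives
$\Phi_k(x,y)\ls2^{-\tau|k-i|}S_i(x,y)$ for $k\ge k_0$. Hence, for all $y\ne x$
and $k\ge k_0$,
$$\Phi_k(x,y)\ls\sum_{i\ge k_0}2^{-\tau|k-i|}S_i(x,y)+E_0(x,y).$$
Integrating against $\nu\in\mathcal P_x$ gives \eqref{P} with $E=CE_0$. By (c),
the operator with kernel $E$ is bounded on $L^1(\cx)$. Theorem \ref{t4.1} now
gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4.1}]
In case (i), the set in Theorem \ref{t4.2}(c) is empty for small $c$, by Lemma
\ref{l2.2}(i). In case (ii), let $0<d(x,y)<\delta\rho(x)$, and take the largest
$k$ with $d(x,y)<2\delta2^{-k}$. Then $k\ge k_0$ and $S_k(x,y)\gs1/V(x,y)$. So
for small $c$ that set lies in the region of integration in \eqref{A}. Thus
\eqref{new} holds in both cases.

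In both cases $\int S_k(x,y)\,d\mu(y)\gs1$. Letting $k\to\infty$ at Lebesgue
points gives $|f|\ls S^+_\rho f$ almost everywhere. Hence \eqref{new} implies
$\|G_\rho f\|_1\ls\|S^+_\rho f\|_1$. The reverse inequality holds pointwise.
\end{proof}

\section{Some applications}\label{s5}

In this section $\cx=\rn$ with Lebesgue measure. We write
$\Phi_k\nu(x)=\int\Phi_k(x,y)\,d\nu(y)$.

\subsection{Convolution kernels}

\begin{thm}\label{t5.1}
Let $\|\phi\|_{0,1}<\infty$ and $\int\phi\ne0$, and put
$S_k(x,y)=2^{kn}\phi(2^k(x-y))$. The equivalence
$\|f\|_{H^1_\rho(\rn)}\sim\|S^+_\rho f\|_1$ holds on $L^1(\rn)$ for all radius
functions, with constants independent of $\rho$, if and only if
\begin{equation}\label{conv}
\int\frac{d\nu(y)}{(1+|y|)^{n+\gamma}}\ls\sup_{k\ge0}|S_k\nu(0)|
\qquad\text{for all }\nu\in\mathcal P_0.
\end{equation}
\end{thm}

\begin{proof}
By translation and dyadic dilation, \eqref{conv} gives
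$\Phi_k\nu(x)\ls\sup_{i\ge k}|S_i\nu(x)|$ for $\nu\in\mathcal P_x$. So
\eqref{P} holds with $E=0$, uniformly in $\rho$. Since $|f|\ls S^+_\rho f$
almost everywhere, Theorem \ref{t4.1} proves sufficiency.

Suppose that \eqref{conv} fails. Given $R>1$, there is a probability measure
$\nu=\sum_im_i\delta_{y_i}\in\mathcal P_0$, with distinct $y_i$ and
$m=\min m_i>0$, such that
$$\sup_{k\ge0}|S_k\nu(0)|<a/R,\qquad a=\Phi_0\nu(0).$$
Choose $r>0$ so that $4r$ is smaller than all $|y_i|$ and all $|y_i-y_{i'}|$,
$i\ne i'$. Let $\nu'$ be any measure obtained by spreading each mass $m_i$
within $B(y_i,r)$. By the regularity of $\phi$ and translation invariance, we
may take $r$ so small that, for all such $\nu'$,
\begin{equation}\label{stable}
\Phi_0\nu'(x)\ge a/2,\qquad\sup_{k\ge0}|S_k\nu'(x)|\le2a/R\qquad(|x|<r).
\end{equation}

We repeat this configuration at $N$ scales. Let $t=2^{-L}$, where $L$ is a
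large integer depending on $\nu$, $r$ and $R$. Let $f_N$ be the density of
$$Y_0+tY_1+\dots+t^{N-1}Y_{N-1}+t^NZ,$$
where the variables are independent, each $Y_i$ has law $\nu$, and $Z$ is
uniform on the unit ball. For $0\le l<N$, consider a value of
$(Y_0,\dots,Y_{l-1})$. Let $p$ be its probability, and associate with it the
ball $B(z,t^lr)$, where $z=\sum_{i<l}t^iY_i$. For large $L$ all these balls are
disjoint, by the choice of $r$. On $B(z,t^lr)$ set $\rho=2t^l$, so that the
allowed indices there are $k\ge lL$.

The part of $f_N$ with the given first $l$ digits is $p$ times the image of a
measure $\nu'$ under $y\mapsto z+t^ly$. The part whose digits first differ from
these at position $i<l$ has mass at most $pm^{-(l-i)}$. It lies at distance at
least $2t^ir$ from the ball. For $k\ge lL$, the total contribution of these
other parts to $|S_kf_N|$ on the ball is therefore at most
$$C_r\,p\,t^{-ln}\sum_{i<l}(t^{n+\gamma}/m)^{l-i}\le p\,t^{-ln}a/R,$$
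provided $L$ is large. With \eqref{stable}, this gives
$$G_\rho f_N\gs p\,t^{-ln}a,\qquad S^+_\rho f_N\le3p\,t^{-ln}a/R
\qquad\text{on }B(z,t^lr).$$

Outside all the balls, let $\rho$ be a small positive constant. Since $f_N$ is
bounded with compact support, dominated convergence shows that the integral of
$S^+_\rho f_N$ there is at most $1+|\int\phi|$ when this constant is small
enough. For each $l$ the probabilities $p$ add up to $1$. Hence
$$\|G_\rho f_N\|_1\gs Nar^n,\qquad\|S^+_\rho f_N\|_1\ls Nar^n/R+1,$$
with constants independent of $\nu$, $N$ and $R$. Letting $N\to\infty$ and then
$R\to\infty$ rules out a uniform equivalence.
\end{proof}

Some sign-changing kernels satisfy \eqref{conv}. Let
$\psi(y)=(1+|y|)^{-n-\gamma}$ and $\phi(y)=\psi(y)-2^nb\,\psi(2y)$, where
$2^{-n}<b<1$. Then $\phi(0)<0<\int\phi$, and \eqref{conv} follows from the
identity $\psi(y)=\sum_{k\ge0}b^k2^{kn}\phi(2^ky)$, $y\ne0$.

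\subsection{Harmonic functions}

The Poisson kernel is of Poisson type for $\beta=\gamma=1$. Let $u$ be the
Poisson integral of $f\in L^1(\rn)$. Theorem \ref{t4.1}, with $E=0$, gives one
function $h$ with $\|h\|_1\le C_n\|f\|_1$ such that, for every radius function
$\rho$ and almost every $x$,
$$\sup_{|z-x|<t<\rho(x)}\big[|u(z,t)|+t|\nabla u(z,t)|\big]
\le C_n\sup_{0<t<\rho(x)}|u(x,t)|+h(x).$$
In particular, on any measurable set, the nontangential maximal function of $u$
is integrable if and only if the radial one is. The term $h$ cannot be omitted.
For a nonzero odd $f\in C_c^\infty(\rr)$ and $\rho\equiv\infty$, the radial
maximal function tends to $0$ at the origin, while the left side does not.

\subsection{Examples of radius functions}\label{s5.3}

Let $\rho(x)=(e+|x|)/[\log(e+|x|)]^a$ with $a>0$. This function is Lipschitz,
and it grows too fast to be admissible. In \eqref{B}, the region
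$|x-y|\le2(e+|y|)$ gives a bounded contribution, because $\rho(x)\ls\rho(y)$
there. On the rest the integrand is comparable to
$|x|^{-n}(\log|x|)^{-a\gamma}$. By Theorem \ref{t3.1}, the atomic
characterization holds exactly when $a\gamma>1$. The same threshold governs the
radial characterization by all AOTIs.

Next let $\rho=1$ on an arbitrary measurable set and $\rho=R\in(0,\infty]$ on
its complement. Then \eqref{A} holds uniformly in the set and in $R$, since it
holds for each constant radius. Corollary \ref{c4.1}(ii) therefore applies, for
instance to the heat kernel, with uniform constants.

Finally let $\rho(x)=1+|x|^2$. The region in \eqref{A} is contained in
$\{x:|x|^2\ls1+|y|,\ |x-y|\ge\delta\}$, so \eqref{A} holds. The integral in
\eqref{B} diverges. For this $\rho$ the heat kernel characterizes
$H^1_\rho(\rn)$, although the $(1,q)_\rho$-atoms do not.

\end{document}
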